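# The modular time evolution of an arbitrary topos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henry attached a principal $\mathbb R^{>0}$-bundle to each integrable, locally separated, boolean topos. It describes the modular group of the algebra of operators on $\ell^2(X)$ when the object $X$ is separating. We remove these hypotheses. Every boolean topos has a canonical object $\mathcal C$ of commensurability classes, and a principal bundle over the integrable part of $\mathcal C$ which classifies the measures on all objects. Henry's bundle is its fibre over the greatest element. In any Grothendieck topos, boolean or not, whenever the operators on $\ell^2(X)$ form a $W^*$-algebra, its modular group is a twist by canonical line bundles on the commensurability classes of $X$. Examples show that $\mathcal C$ cannot be replaced by the terminal object, nor $\ell^2(X)$ by an arbitrary Hilbert space.

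## 1. Introduction

A decidable object $X$ of a Grothendieck topos $\mathcal T$ has an internal Hilbert space $\ell^2(X)$, whose globally bounded operators form an ordinary $C^*$-algebra $A(X)$. Crossed products, algebras of measured equivalence relations and Hecke algebras arise in this way. When $A(X)$ is a $W^*$-algebra it has a modular time evolution, and one would like to read this evolution in the geometry of $\mathcal T$.

Henry [H1] did so under four hypotheses: $\mathcal T$ is boolean, integrable and locally separated, and $X$ is separating. His main theorem states that the object of invariant measures of a boolean topos is inhabited exactly when the topos is integrable and locally separated, and that it is then a principal $\mathbb R^{>0}$-bundle. The associated line bundles implement the time evolution. We keep only the hypothesis without which there is no modular group to describe: $A(X)$ is a $W^*$-algebra.

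To do this we change the base of the bundle. Call two elements *commensurable* if they are linked by a correspondence which is finite on both sides. Measures can be compared at commensurable elements, and the operators on $\ell^2(X)$ only connect such elements.

In a boolean topos the commensurability classes form an ordered object $\mathcal C$, and each object has a canonical map $c_X:X\to\mathcal C$. Our main theorem (5.3) gives a principal $\mathbb R^{>0}$-bundle $\chi$ over a subobject $\mathcal C_{\rm int}\subset\mathcal C$, such that the measures on any object $X$ are the lifts of $c_X$ to $\chi$. Integrability means that $\mathcal C_{\rm int}=\mathcal C$. Local separation means that $\mathcal C$ has a greatest element, and Henry's theorem describes the fibre of $\chi$ over it (5.4).

Theorem 6.3 describes the time evolution in every Grothendieck topos: it is the twist by canonical line bundles $F_t$ on the commensurability classes of $X$. In the boolean case these are associated with $\chi$. Outside that case we construct the $F_t$ directly, and we do not claim that they come from a canonical $\mathbb R^{>0}$-bundle.

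We prove two complements. Every boolean topos has a locally separated companion which realizes all its algebras $A(X)$ (4.4). The sections of $\chi$ are exactly the traces compatible with the tensor product (6.5), which is a converse to Henry's construction of traces. For boolean toposes we thus obtain the following correspondences.

| Topos | Operator algebra |
|---|---|
| $X$ admits a measure | $A(X)$ is a $W^*$-algebra |
| Lift of $c_X$ to $\chi$ | Weight defined on the diagonal |
| Ratio of two lifts | Modular operator |
| Line bundles $F_t$ | Time evolution |
| Section of $\chi$ | Monoidal trace |

One might hope for a bundle over $\mathcal T$ itself, or for a statement about all Hilbert spaces. Section 7 disproves both. In particular, there is an integrable boolean topos on which every line bundle is trivial, although every generating family contains an object whose algebra is of type III.

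The closest earlier work is [H1], from which we take the setting, the pull-back of measures and the idea of twisting by line bundles. Its sequel [H2] also assumes local separation. For groups, the role of commensurators goes back to Mackey [M], and the modular group of a Hecke pair was computed by Bost and Connes [BC]. Theorem 4.4 is a topos version of the Schlichting completion (see [Cu, Tz]). Algebraic closure plays a similar role in [Ts, CH]. That the modular operator of a measured groupoid is a Radon–Nikodym derivative is due to Feldman–Moore [FM] and Hahn [Ha], and 6.2 follows their pattern. The partial trace condition of 6.5 is borrowed from the theory of modified traces [GKP].

## 2. Preliminaries and notations

**2.1.** $\mathcal T$ is a Grothendieck topos, boolean only when we say so. We use the axiom of choice externally, never internally. Statements about elements of objects are internal, and real and complex numbers are those of Dedekind.

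A *function* on $X$ is a map $X\to\mathbb C$, or equivalently a continuous function on the locale $\operatorname{Sub}(X)$. The externally bounded functions form a $C^*$-algebra $C_b(X)$. A function $f$ is *supported in* $R\subset X$ if $\{|f|>0\}\subset R$. Such a function is determined by its restriction to $R$. A map is *finite* if each fibre is internally in bijection with some $\{1,\dots,n\}$, $n\ge0$.

**2.2.** For $X$ decidable, $\ell^2(X)$ is the internal Hilbert space with orthonormal basis $(e_x)$. A *morphism* of Hilbert spaces is an internal linear map which has an adjoint and whose norm is externally bounded [H2, §2]. We identify a morphism $a:\ell^2(X)\to\ell^2(Y)$ with its kernel $a(y,x)=\langle e_y,ae_x\rangle$. We write $|a|$ for the pointwise modulus, $a\cdot b$ for the pointwise product and $ab$ for the composite.

A function $k$ on $Y\times X$ is a morphism of norm at most $M$ if and only if its rows and columns are square summable and
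$$\Big|\sum \overline{\eta(y)}\,k(y,x)\,\xi(x)\Big|\le M\|\xi\|\|\eta\|\tag{1}$$
for all finitely supported $\xi,\eta$. Summability means Cauchy's criterion, so it passes to dominated families. In a boolean topos, square summability follows from (1). Schur's test gives a principle that we use repeatedly:

**(S)** *If $a$ is a morphism and $|k|\le C|a|^2$ pointwise, then $k$ is a morphism of norm at most $C\|a\|^2$.*

The algebra $A(X)=\operatorname{End}\ell^2(X)$ contains $C_b(X)$ as its diagonal. The formula $E(a)(x)=a(x,x)$ defines a conditional expectation onto $C_b(X)$. It is faithful because $E(a^*a)(x)=\sum_y|a(y,x)|^2$.

**2.3.** We use two theorems of Kadison. A monotone complete $C^*$-algebra with a separating family of normal states is a $W^*$-algebra [Ta1, III.3.16]. A monotone closed $C^*$-subalgebra of a $W^*$-algebra is $\sigma$-weakly closed [P, 2.4.4].

All *weights* are faithful, normal and semifinite. Let $\varphi$ be a weight, $\mathfrak n=\{a:\varphi(a^*a)<\infty\}$, and $\Lambda$ the GNS map. The modular operator $\Delta$ is the positive operator attached to the closure of the quadratic form $\Lambda(a)\mapsto\varphi(aa^*)$, $a\in\mathfrak n\cap\mathfrak n^*$. One has $\Lambda(\sigma^\varphi_t(a))=\Delta^{it}\Lambda(a)$ for $a\in\mathfrak n$. The Connes cocycles $(D\psi:D\varphi)_t$ satisfy the chain rule and conjugate $\sigma_t^\varphi$ into $\sigma^\psi_t$ [Ta2, Ch. VII–VIII].

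**2.4.** When $C_b(X)$ is a $W^*$-algebra, we say that $X$ is *measured*, and we call a weight on $C_b(X)$ a *measure* on $X$.

Suppose $\mathcal T$ boolean. Measures are then the well supported, locally finite valuations on $\operatorname{Sub}(X)$ of [H1]. Any two differ by a unique map $X\to\mathbb R^{>0}$ (Radon–Nikodym). By exhaustion, $X$ is measured if and only if each non-zero subobject carries a non-zero finite valuation. The topos is *integrable* if all its objects are measured.

An object $X$ is *separating* if $\mathcal T_{/X}$ is separated. By [H1, 5.2], this means that $\mathcal T_{/X}$ is generated by finite objects. The topos is *locally separated* if the separating objects cover $1$.

## 3. Finite correspondences

**3.1. Definition.** *Let $X,Y$ be decidable. A finite correspondence is a complemented subobject $B\subset Y\times X$ whose indicator function $1_B$ is a morphism. We write $x\sim y$, and call $x$ and $y$ commensurable, if $(y,x)$ lies in the union of all finite correspondences.*

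By Schur's test and Cauchy's criterion, the condition on $B$ says that the projections $s:B\to X$ and $r:B\to Y$ are finite, with fibres of externally bounded cardinal.

Diagonals are finite correspondences, and so are transposes and complemented subobjects of finite correspondences. The kernels $1_B+1_{B'}$ and $1_B1_{B'}$ take values in $\mathbb N$, so by (S) the union and the composite of two finite correspondences are finite correspondences. Hence $\sim$ is reflexive, symmetric and transitive.

If $\mathcal T$ is boolean, (S) shows that $\{|a|>\varepsilon\}$ is a finite correspondence for each morphism $a$. So *in a boolean topos every morphism is supported in $\sim$*. In general this subobject need not be complemented, and the weak topology has to replace the excluded middle.

For the rest of this section, $\mathcal T$ is arbitrary, $X$ is decidable, and $A=A(X)$ is a $W^*$-algebra. We put $D=C_b(X)$.

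**3.2. Lemma.** *$D$ is a $W^*$-subalgebra of $A$, and $E$ is normal.*

**Proof.** Let $a$ be the supremum in $A$ of a bounded increasing net of $D$. Then $E(a)$ is an upper bound of the net, so $E(a)-a\ge0$. This element is killed by $E$, so $a=E(a)\in D$. By 2.3, $D$ is a $W^*$-subalgebra.

Let $b_i\downarrow0$ in $A$ with $b_i\le1$, and suppose that $d=\inf E(b_i)$ is not zero. Choose $\varepsilon>0$, a non-zero projection $q\in D$ with $dq\ge\varepsilon q$, and a normal state $\omega$ of $D$ with $\omega(q)=1$. For $n\ge1$ choose $i_n$ with $\omega(E(b_{i_n})-d)\le8^{-n}$. The spectral projection $q_n$ of $E(b_{i_n})-d$ for $(2^{-n},\infty)$ satisfies $\omega(q_n)\le4^{-n}$. Hence $p=q\wedge\bigwedge_n(1-q_n)$ is not zero.

Put $c_i=pb_ip$. For $j\ge i\ge i_n$ we have $0\le c_i-c_j\le1$, so
$$\|(c_i-c_j)e_x\|^2\le E(c_i-c_j)(x)\le2^{-n}.$$
Therefore $(c_i)$ converges strongly, internally, to a positive operator $c\in A$. We have $c\le c_i$ for all $i$ and $E(c)=pd\neq0$. This contradicts $c_i\downarrow0$. $\square$

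**3.3. Lemma.** *The cone of elements of $A$ whose kernel is pointwise non-negative is $\sigma$-weakly closed.*

**Proof.** By 3.2 it suffices to show that $k$ is in the cone if and only if $E(l^*k)\ge0$ for every $l$ in the cone. Since $E(l^*k)(x)=\sum_yl(y,x)k(y,x)$, the condition is necessary. Conversely, by (S) we may take for $l$ the pointwise squares of $(\operatorname{Im}k)_+$ and $(\operatorname{Im}k)_-$, which gives $\operatorname{Im}k=0$. Taking the pointwise square of $k_-$ then gives $k_-=0$. $\square$

**3.4. Proposition.** *Every $a\in A$ is supported in $\sim$.*

**Proof.** All inequalities in this proof are pointwise. Fix $\varepsilon>0$ and put
$$g_n=\min\big(1,n(|a|-\varepsilon)_+\big),\qquad h=\min\big(1,|a|^2/\varepsilon^2\big).$$
Then $0\le g_n\le g_{n+1}\le h$, and by (S) these functions form a bounded subset of $A$. Let $g$ be a $\sigma$-weak cluster point of $(g_n)$. By 3.3, $g$ is the least element of $A$ lying above all the $g_n$. In particular $0\le g\le h\le1$, and $g=1$ on $\{|a|>\varepsilon\}$.

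The function $g\cdot g$ belongs to $A$ by (S). It also lies above all the $g_n$, since they are supported in $\{|a|>\varepsilon\}$. Thus $g\le g\cdot g$, and $g$ takes only the values $0$ and $1$. So $g=1_B$ for a finite correspondence $B$ containing $\{|a|>\varepsilon\}$. $\square$

**3.5.** Let $B\subset X\times X$ be a finite correspondence. By (S), extension by zero embeds $C_b(B)$ in $A$ as a vector space. Summation along the fibres of $s$ and $r$ gives faithful positive maps from $C_b(B)$ to $D$:
$$s_!k=E(1_B^*k),\qquad r_!k=E(k1_B^*).$$

**Lemma.** *With its pointwise product, $C_b(B)$ is a $W^*$-algebra. The maps $s_!$, $r_!$, $d\mapsto d\circ s$ and $d\mapsto d\circ r$ are normal.*

**Proof.** The positive part of the unit ball of $C_b(B)$ is the pointwise interval $[0,1_B]$ of $A$. It is $\sigma$-weakly compact by (S) and 3.3. By 3.3 again, a cluster point of an increasing net in this interval is its supremum in $C_b(B)$. So $C_b(B)$ is monotone complete, and $s_!,r_!$ are normal by 3.2. Composing $s_!$ with the normal states of $D$ gives a separating family of normal functionals, and 2.3 applies.

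If $d_i\downarrow0$ in $D$, then $s_!(d_i\circ s)=d_i\,s_!(1)\downarrow0$. As $s_!$ is faithful, $d_i\circ s\downarrow0$. The same argument works for $r$. $\square$

## 4. Commensurability classes in a boolean topos

In this section and the next, $\mathcal T$ is boolean. All objects are therefore decidable.

**4.1.** Call $f:Y\to X$ *algebraic* if $Y$ is a union of subobjects on which $f$ is finite. For $y\in Y$ and $x\in X$, write $y\preceq x$ if $(y,x)$ lies in the union of the subobjects of $Y\times X$ which are finite over $X$. Both unions range over external sets of subobjects. This matters, since internally every set is the union of its finite subsets.

**Lemma.**

1. *The relation $\preceq$ is a preorder, and $f(y)\preceq y$ for every map $f$.*
2. *$x\sim y$ if and only if $x\preceq y$ and $y\preceq x$.*
3. *A map $f:Y\to X$ is algebraic if and only if $y\sim f(y)$ for all $y$.*

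**Proof.** Relations finite over their source include the graphs of maps and are stable under composition. Composition distributes over unions, which gives 1. A relation finite on both sides is the union of the finite correspondences obtained by bounding the cardinals of its fibres, which gives 2. Finally, $y\preceq f(y)$ holds for all $y$ exactly when the graph of $f$ is a union of subobjects finite over $X$. With 1 and 2, this gives 3. $\square$

**4.2.** Choose a set $\mathcal S$ of objects such that every object is a union of subobjects isomorphic to members of $\mathcal S$. The quotients of a set of generators will do. Let $S$ be their coproduct, and put
$$\mathcal C=S/\!\sim,$$
ordered by the relation induced by $\preceq$. Internally, each $x\in X$ is commensurable with some element of $S$, whose class we call $c_X(x)$.

Thus $c_X(x)=c_Y(y)$ if and only if $x\sim y$. A map $f:Y\to X$ is algebraic if and only if $c_Xf=c_Y$. Both projections of $Y\times_{\mathcal C}X$ are algebraic, since this object is a union of finite correspondences. The next statement shows that $\mathcal C$ does not depend on $\mathcal S$.

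**Proposition.** *If maps $b_X:X\to Z$ satisfy $b_Xf=b_Y$ for all finite $f:Y\to X$, there is a unique $b:\mathcal C\to Z$ with $b_X=bc_X$ for all $X$.*

**Proof.** On a finite correspondence $B\subset Y\times X$ we have $b_Yr=b_B=b_Xs$. So $x\sim y$ implies $b_X(x)=b_Y(y)$. Hence $b_S$ factors uniquely through $\mathcal C$, and the resulting map works for all $X$. $\square$

**4.3.** Let $\mathcal C_{\rm top}\subset\mathcal C$ be the object of greatest elements. It is subterminal, by antisymmetry.

**Proposition.** *$X$ is separating if and only if $c_X$ factors through $\mathcal C_{\rm top}$. The topos $\mathcal T$ is locally separated if and only if $\mathcal C$ has a greatest element.*

**Proof.** By 2.4, $X$ is separating if and only if every map to $X$ is algebraic. If so, the projections $Y\times X\to X$ show that $y\preceq x$ for all $Y$, $y\in Y$ and $x\in X$. The converse follows from 4.1. This proves the first claim. For the second, note that $c_S^{-1}(\mathcal C_{\rm top})$ is separating and covers $\mathcal C_{\rm top}$. $\square$

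**4.4. Theorem.** *For every boolean topos $\mathcal T$ there are a locally separated boolean topos $\mathcal T^\flat$ and, for each $X\in\mathcal T$, a separating object $X^\flat\in\mathcal T^\flat$ with $\operatorname{Sub}(X^\flat)=\operatorname{Sub}(X)$, such that $\ell^2(X)\mapsto\ell^2(X^\flat)$ extends to a fully faithful $*$-functor. In particular $A(X)\simeq A(X^\flat)$.*

**Proof.** Put $X^\flat=(X,c_X)\in\mathcal T_{/\mathcal C}$. Let $\mathcal T^\flat$ be the full subcategory of $\mathcal T_{/\mathcal C}$ formed by the quotients of these objects.

By 4.2, the objects $X^\flat$ are stable under subobjects, coproducts and binary products, and $S^\flat$ covers the terminal object. So $\mathcal T^\flat$ is stable under finite limits, subobjects and colimits, and it is generated by the $X^\flat$ with $X\in\mathcal S$. By Giraud's theorem it is a Grothendieck topos. Its lattices of subobjects are those of $\mathcal T_{/\mathcal C}$, so it is boolean.

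An object over $X^\flat$ is a quotient of some $Y^\flat$, and a map $Y^\flat\to X^\flat$ is an algebraic map $Y\to X$. So $Y^\flat$ is a union of subobjects whose fibres have bounded cardinal. This property only involves finite limits and subobjects, so it holds in $\mathcal T^\flat$. Hence $X^\flat$ is separating, and $\mathcal T^\flat$ is locally separated.

By 3.1, a morphism $\ell^2(X)\to\ell^2(Y)$ is a function on $Y\times_{\mathcal C}X$ satisfying (1). Functions on this object are the same as functions on $Y^\flat\times X^\flat$, since the lattices of subobjects agree. The matrix is block diagonal over $\mathcal C$, so (1) need only be tested on finite tuples of commensurable elements. The objects of such tuples belong to $\mathcal T^\flat$, and the condition is the same in both toposes. Adjoints clearly agree, and so do composites, which are limits of finite sums over such tuples. $\square$

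## 5. Main result and examples

**5.1.** Let $f:Y\to X$ be algebraic and let $\mu$ be a measure on $X$. As in [H1, 6.2], put
$$f^*\mu(U)=\int_X|U\cap f^{-1}(x)|\,d\mu(x).$$
This is a valuation, because counting and integration preserve directed suprema. It is well supported, because the integrand is at least $1$ on $f(U)$. It is locally finite, because $Y$ is covered by subobjects with bounded fibres and with image of finite measure. So it is a measure. Monotone approximation by simple functions gives
$$\int_Yh\,df^*\mu=\int_X\sum_{f(y)=x}h(y)\,d\mu(x)\qquad(h\ge0).\tag{2}$$
Consequently $(fg)^*\mu=g^*f^*\mu$ and $f^*(h\mu)=(h\circ f)f^*\mu$.

Measured objects are clearly stable under subobjects and coproducts. They are also stable under quotients: use the criterion of 2.4 and push finite valuations forward.

**Lemma.** *$A(X)$ is a $W^*$-algebra if and only if $X$ is measured.*

**Proof.** One direction is 3.2. For the other we argue as in [H1, 3.6]. The algebra $A(X)$ is monotone complete, with suprema computed internally [H1, 3.1]. The functionals $a\mapsto\int_UE(a)\,d\mu$ with $\mu(U)<\infty$ are normal and separating, so 2.3 applies. $\square$

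**5.2.** Let $\mu,\nu$ be measures on $X,Y$. The projections $s,r$ of $Y\times_{\mathcal C}X$ are algebraic. We define the positive function $\nu(y)/\mu(x)$ on this object as the Radon–Nikodym derivative of $r^*\nu$ with respect to $s^*\mu$.

If $f:Z\to X$ and $g:Z\to Y$ are algebraic, then $(g,f):Z\to Y\times_{\mathcal C}X$ is algebraic by 4.2. Pulling back along it gives
$$g^*\nu=\frac{\nu(g(z))}{\mu(f(z))}\,f^*\mu.\tag{3}$$
Let $\xi$ be a measure on a third object $W$. Applying (3) to the three projections of $W\times_{\mathcal C}Y\times_{\mathcal C}X$ yields
$$\frac{\xi(w)}{\nu(y)}\,\frac{\nu(y)}{\mu(x)}=\frac{\xi(w)}{\mu(x)}.\tag{4}$$

**5.3.** Let $\mathcal C_{\rm int}\subset\mathcal C$ be the union of the images of the maps $c_X$ with $X$ measured.

**Theorem.** *Let $\mathcal T$ be any boolean topos. There are a principal $\mathbb R^{>0}$-bundle $\chi\to\mathcal C_{\rm int}$ and, for every object $X$, a bijection $\mu\mapsto\lambda_\mu$ from the measures on $X$ to the maps $X\to\chi$ lifting $c_X$, such that*
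$$\lambda_{h\mu}=h\lambda_\mu,\qquad\lambda_{f^*\mu}=\lambda_\mu\circ f$$
*for all $h:X\to\mathbb R^{>0}$ and all algebraic $f:Y\to X$. These data are unique up to unique isomorphism. Moreover, $\mathcal C_{\rm int}=\mathcal C$ if and only if $\mathcal T$ is integrable.*

**Proof.** Let $S_0$ be the coproduct of the measured members of $\mathcal S$, and fix a measure $m$ on it. Every measured object is a union of copies of such members, so $\mathcal C_{\rm int}$ is the image of $S_0$.

Conversely, suppose that $c_X$ factors through $\mathcal C_{\rm int}$. Then $X$ is a quotient of $X\times_{\mathcal C}S_0$, which is algebraic over $S_0$. By 5.1, $X$ is measured. This proves the last assertion. It also shows that an object with no measure has no lift.

Define $\chi$ as the quotient of $S_0\times\mathbb R^{>0}$ by the relation
$$(z,\rho)\approx(z',\rho')\iff z\sim z'\ \text{ and }\ \rho=\rho'\,\frac{m(z')}{m(z)}.$$
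By (4) this is an equivalence relation. The group $\mathbb R^{>0}$ acts simply transitively on each fibre of $\chi\to\mathcal C_{\rm int}$. For a measure $\mu$ on $X$, put
$$\lambda_\mu(x)=\Big[z,\frac{\mu(x)}{m(z)}\Big]\qquad\text{for any }z\in S_0\text{ with }z\sim x.$$
By (4) this does not depend on $z$, and for $x\sim y$ we have
$$\lambda_\nu(y)=\frac{\nu(y)}{\mu(x)}\,\lambda_\mu(x).\tag{5}$$
Formula (3) gives $(h\mu)(x)/\mu(x)=h(x)$ and $(f^*\mu)(y)/\mu(f(y))=1$. With (5), these are the two required identities.

When $X$ is measured, the group $\operatorname{Hom}(X,\mathbb R^{>0})$ acts simply transitively on the measures and on the lifts. The equivariant map $\mu\mapsto\lambda_\mu$ is therefore bijective.

Let $(\chi',\lambda')$ be another solution. Applying the two identities on $Y\times_{\mathcal C}X$ shows that $\lambda'$ satisfies (5). Hence $[z,\rho]\mapsto\rho\lambda'_m(z)$ is a well defined isomorphism of bundles, and it is the only one carrying $\lambda$ to $\lambda'$. $\square$

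**5.4. Corollary.** *Henry's object $\chi_H$ of invariant measures is the part of $\chi$ lying over $\mathcal C_{\rm top}$.*

**Proof.** Both objects are covered by separating objects, by [H1, 6.1] and by 4.3. Let $X$ be separating. By [H1, 6.2], the maps $X\to\chi_H$ are the measures on $X$, and they restrict along $f:Y\to X$ by $\mu\mapsto f^*\mu$. Since $\mathcal C_{\rm top}$ is subterminal, every map $X\to\chi|_{\mathcal C_{\rm top}}$ lifts $c_X$. By 5.3 these maps have the same description. $\square$

This part of $\chi$ is inhabited exactly when $\mathcal C$ has a greatest element and this element lies in $\mathcal C_{\rm int}$. As quotients of measured objects are measured, this means that $\mathcal T$ is locally separated and integrable. We recover [H1, 6.3].

**5.5. Examples.**

a) Let $\mathcal T$ be the topos of continuous $G$-sets, for a topological group $G$. It is boolean and integrable. Two elements are commensurable when their stabilizers are. So $\mathcal C$ is the set of commensurability classes of open subgroups, with the conjugation action.

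The fibre of $\chi$ over a class consists of the positive functions $v$ on that class such that $v(V)=[W:V]\,v(W)$ whenever $V\subset W$. For a measure $\mu$ on $G/U$ and $g$ in the commensurator of $U$, one finds the index ratio familiar from [BC]:
$$\frac{\mu(gU)}{\mu(U)}=\frac{[gUg^{-1}:U\cap gUg^{-1}]}{[U:U\cap gUg^{-1}]}.$$

b) If $G=S_\infty$ is the group of all permutations of $\mathbb N$, then $\mathcal C$ is the ordered set of finite subsets of $\mathbb N$. It has no greatest element. So $\chi_H$ is empty, whereas $\chi$ covers all of $\mathcal C$.

## 6. Time evolution and modular theory in an arbitrary topos

In 6.1–6.3, $\mathcal T$ is any Grothendieck topos, and $X$ is a decidable object such that $A=A(X)$ is a $W^*$-algebra. We keep the notation of section 3, and write $R\subset X\times X$ for the relation $\sim$.

Non-boolean examples are plentiful. In a presheaf topos, $A(X)$ consists of the bounded families $(a_i)\in\prod_i\mathcal B(\ell^2(X(i)))$ such that $(a_i)$ and $(a_i^*)$ commute with the transition isometries. It is therefore always a $W^*$-algebra.

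**6.1.** By 3.2, $X$ is measured. Fix a measure $\mu$. The projections $p\in D$ with $\mu(p)<\infty$ increase to $1$. Using 3.2 and 3.5, it follows that $\varphi=\mu\circ E$ is a weight on $A$, and that $\mu\circ s_!$ and $\mu\circ r_!$ are weights on $C_b(B)$ for each finite correspondence $B$.

Let $\delta_B$ be the derivative of $\mu\circ r_!$ with respect to $\mu\circ s_!$. It is a positive non-singular operator affiliated with $C_b(B)$. If $B\subset B'$, then $C_b(B)$ is a direct summand of $C_b(B')$, and $\delta_{B'}$ restricts to $\delta_B$. So the unitaries $\delta_B^{it}\in C_b(B)$ glue to a function $\delta^{it}$ of modulus one on $R$. This function equals $1$ on the diagonal.

**6.2. Proposition.** *For all $a\in A$ and $x\sim y\sim z$,*
$$\sigma_t^\varphi(a)(y,x)=\delta^{it}(y,x)\,a(y,x),\qquad\delta^{it}(z,y)\,\delta^{it}(y,x)=\delta^{it}(z,x).$$

By 3.4, the first formula determines $\sigma_t^\varphi(a)$.

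**Proof.** We first claim that $E(a^*a)$ is the supremum in $D$ of the functions $s_!(1_B\cdot|a|^2)$. It is clearly an upper bound. Internally, given $x$, finitely many $y$ and $\eta>0$, each term $|a(y,x)|^2$ is either smaller than $\eta$ or positive. In the second case $(y,x)$ lies in some $B$, by 3.4. As the $B$ form a directed family, any other upper bound dominates $\sum_y|a(y,x)|^2$, which proves the claim.

Applying the claim to $a$ and $a^*$, we obtain
$$\varphi(a^*a)=\sup_B\int_B|a|^2\,d(\mu\circ s_!),\qquad\varphi(aa^*)=\sup_B\int_B|a|^2\,\delta_B\,d(\mu\circ s_!).\tag{6}$$

Let $\mathfrak h$ be the completion of the directed union of the spaces $L^2(B,\mu\circ s_!)$. The $\delta_B$ define a positive self-adjoint operator $\delta$ on $\mathfrak h$. By (6), taking kernels is an isometry from $\Lambda(\mathfrak n)$ to $\mathfrak h$. Its range contains all bounded square integrable functions on each $B$. So $\mathfrak h$ is the GNS space of $\varphi$.

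By (6) again, the form which defines $\Delta$ is a restriction of the closed form $\xi\mapsto\|\delta^{1/2}\xi\|^2$. Its domain contains the bounded functions on each $B$ which are square integrable for both weights, and these form a core. Hence $\Delta=\delta$.

For $a\in\mathfrak n$ it follows that $\sigma^\varphi_t(a)=\delta^{it}\cdot a$ in each $C_b(B)$. In particular $\sigma_t^\varphi$ fixes every projection $p\in D$ of finite measure. For arbitrary $a$ we apply the formula to $ap\in\mathfrak n$. This gives the desired equality in $C_b(B)$ after multiplication by $p\circ s$. These projections increase to $1$, so the first formula follows.

Now apply it to the identity $\sigma_t^\varphi(1_B1_{B'})=\sigma_t^\varphi(1_B)\sigma_t^\varphi(1_{B'})$. Let $y_1,\dots,y_n$ be the elements with $(z,y_j)\in B$ and $(y_j,x)\in B'$, and suppose $n\ge1$. We get
$$n\,\delta^{it}(z,x)=\sum_j\delta^{it}(z,y_j)\,\delta^{it}(y_j,x).$$
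If $w,w_1,\dots,w_n$ have modulus one and $\sum w_j=nw$, then $\sum|w_j-w|^2=0$. So every term of the sum equals $\delta^{it}(z,x)$. $\square$

**6.3.** Let $L$ be a Hermitian line bundle on $X/R$, that is, an internal family of one-dimensional Hilbert spaces. Put $\ell^2(X;L)=\bigoplus_xL_{[x]}e_x$. For $a\in A$ we define the twisted operator by
$$a^L(ve_x)=\sum_ya(y,x)\,ve_y.$$
This makes sense by 3.4: when $|a(y,x)|>0$, the lines $L_{[x]}$ and $L_{[y]}$ are the same.

**Theorem.** *Let $\mathcal T$ be any Grothendieck topos, and let $X$ be a decidable object such that $A(X)$ is a $W^*$-algebra. There are canonical Hermitian line bundles $(F_t)_{t\in\mathbb R}$ on $X/R$, with $F_t\otimes F_{t'}\simeq F_{t+t'}$, having the following property. To each weight $\psi$ on $A(X)$ one can attach unitaries $u_t^\psi:\ell^2(X)\to\ell^2(X;F_t)$ such that*
$$\sigma_t^\psi(a)=(u^\psi_t)^*\,a^{F_t}\,u_t^\psi,\qquad(D\psi:D\psi')_t=(u_t^\psi)^*u_t^{\psi'}.$$

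**Proof.** By 6.2, $\delta^{it}$ is a descent datum on the trivial line bundle along $X\to X/R$. Let $F_t$ be the resulting bundle. It has unit vectors $\epsilon_t^\mu(x)\in F_{t,[x]}$ which satisfy
$$\epsilon_t^\mu(x)=\delta^{it}(y,x)\,\epsilon_t^\mu(y)\qquad(x\sim y).$$
Since $\delta^{it}\cdot\delta^{it'}=\delta^{i(t+t')}$, we have $F_t\otimes F_{t'}\simeq F_{t+t'}$.

Any other measure is $g\mu$, with $g$ positive, non-singular and affiliated with $D$. By 3.5, its cocycle is $g^{it}(y)\,\delta^{it}(y,x)\,g^{-it}(x)$. The rule $\epsilon_t^{g\mu}=g^{-it}\epsilon_t^\mu$ identifies the two bundles, and these identifications compose correctly. So $F_t$ does not depend on $\mu$.

Define the unitary $u_t$ by $u_te_x=\epsilon_t^\mu(x)e_x$. Then
$$a^{F_t}u_te_x=\sum_ya(y,x)\,\delta^{it}(y,x)\,\epsilon_t^\mu(y)e_y=u_t\,\sigma_t^\varphi(a)\,e_x.$$
Thus $a^{F_t}$ is a morphism, and $\sigma_t^\varphi(a)=u_t^*a^{F_t}u_t$. Put $u_t^\psi=u_t\,(D\varphi:D\psi)_t$. Both formulas now follow from 2.3. $\square$

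**6.4.** Suppose that $\mathcal T$ is boolean. For $c\in\mathcal C_{\rm int}$, consider the line
$$F_{t,c}=\{f:\chi_c\to\mathbb C\mid f(\rho\alpha)=\rho^{it}f(\alpha)\text{ for all }\rho>0,\ \alpha\in\chi_c\}.$$

**Corollary.** *For every $X$ such that $A(X)$ is a $W^*$-algebra, the bundles of 6.3 are the restrictions of these line bundles to $X/R\subset\mathcal C_{\rm int}$.*

**Proof.** By (2), $\mu\circ s_!=s^*\mu$ and $\mu\circ r_!=r^*\mu$. So $\delta(y,x)=\mu(y)/\mu(x)$. By (5), the unit vectors $\epsilon_t^\mu(x):\alpha\mapsto(\alpha/\lambda_\mu(x))^{it}$ satisfy the two relations used in the proof of 6.3. $\square$

Applying this to $X\sqcup Y$ also covers the morphisms $\ell^2(X)\to\ell^2(Y)$. So the single bundle $\chi$ describes the time evolution of the whole $W^*$-category of the spaces $\ell^2(X)$ with $X$ measured. When $\mathcal T$ is locally separated and $X$ is separating, $c_X$ is constant and the twist is an ordinary tensor product. This is the situation of [H1, §7], where the sign of $t$ is opposite to ours.

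**6.5.** Let $\mathcal T$ be boolean and integrable. Let $\mathcal K$ be either the class of all objects or the class of separating objects. Put $\mathcal C_{\mathcal K}=\mathcal C$ in the first case and $\mathcal C_{\mathcal K}=\mathcal C_{\rm top}$ in the second. A *monoidal trace* on $\mathcal K$ is a family of weights $\tau_X$ on $A(X)$, for $X\in\mathcal K$, such that:

- **(a)** $\tau_X(a^*a)=\tau_Y(aa^*)$ for every $a:\ell^2(X)\to\ell^2(Y)$;
- **(b)** $\tau_{X\times Y}(a)=\tau_X(\operatorname{Tr}_Ya)$ for every positive operator $a$ on $\ell^2(X)\otimes\ell^2(Y)$ whose internal partial trace $\operatorname{Tr}_Ya$ is globally bounded.

**Theorem.** *The monoidal traces on $\mathcal K$ are in bijection with the sections of $\chi$ over $\mathcal C_{\mathcal K}$. In particular, if $\mathcal T$ is locally separated, Henry's bundle is trivial if and only if the separating objects carry a monoidal trace.*

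**Proof.** By 5.3 and (5), a section is the same as a family of measures $(\mu_X)_{X\in\mathcal K}$ all of whose ratios equal $1$. Such a family satisfies $\mu_Y=f^*\mu_X$ for algebraic $f$, by (3).

Given such a family, put $\tau_X=\mu_X\circ E$. By (2), both sides of (a) equal the integral of $|a|^2$ over $Y\times_{\mathcal C}X$. In (b), the sums $\sum_yE(a)(x,y)=E(\operatorname{Tr}_Ya)(x)$ are bounded. So each subobject $\{E(a)>1/n\}$ is finite over $X$, and the support of $E(a)$ is algebraic over $X$. On this support, $\mu_{X\times Y}$ is the pull-back of $\mu_X$, and (b) follows from (2).

Conversely, let $\tau$ be a monoidal trace, and let $j$ be the isometry $e_x\mapsto e_x\otimes e_x$. For positive $a\in A(X)$, the partial trace of $jaj^*$ is $E(a)$. Hence
$$\tau_X(a)=\tau_{X\times X}(jaj^*)=\tau_X(E(a)).$$
So $\tau_X=\mu_X\circ E$, where $\mu_X$ is the restriction of $\tau_X$ to $C_b(X)$.

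This restriction is semifinite. Indeed, below any non-zero projection $p\in C_b(X)$ there is a non-zero positive $a$ of finite trace, and then $0\ne E(a)\le p$ has finite trace. Finally, (a) applied to $1_B$ gives $s^*\mu_X(B)=r^*\mu_Y(B)$ for every finite correspondence $B$. So all ratios equal $1$. $\square$

## 7. Two limits of the theory

**7.1.** Say that a line bundle $L$ on the terminal object *implements* an automorphism $\theta$ of $A(X)$ if $\theta(a)=u^*(1\otimes a)u$ for some unitary $u:\ell^2(X)\to L\otimes\ell^2(X)$. On an integrable, locally separated, boolean topos, Henry's bundles implement the time evolution on a generating family. Without local separation there may be no such bundles.

**Theorem.** *There is an integrable boolean topos $\mathcal T$ such that:*

1. *every principal $\mathbb R^{>0}$-bundle and every line bundle on $\mathcal T$ is trivial;*
2. *some inhabited object $Y$ has the property that $A(X)$ is of type III for every non-zero $X$ admitting a map to $Y$.*

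*Consequently, no family of line bundles on $\mathcal T$ implements the time evolution on a generating family.*

**Proof.** Let $G_0=\mathbb Q_2^2\rtimes GL_2(\mathbb Q)$, with $GL_2(\mathbb Q)$ discrete, and let $K$ be its compact open subgroup $\mathbb Z_2^2$. By Fourier transform, the von Neumann algebra $L(G_0)$ is $L^\infty(\mathbb Q_2^2)\rtimes GL_2(\mathbb Q)$.

This action is essentially free. The subgroup $SL_2(\mathbb Q)$ preserves Haar measure. It is ergodic, being dense in $SL_2(\mathbb Q_2)$, which is transitive on the non-zero vectors. An equivalent $\sigma$-finite measure invariant under $GL_2(\mathbb Q)$ would therefore be a multiple of Haar measure, which is not invariant. By the Murray–von Neumann criterion, $L(G_0)$ is a factor of type III.

Let $G=G_0^{\mathbb N}\rtimes S_\infty$, with the product topology on $G_0^{\mathbb N}$ and pointwise convergence on $S_\infty$. Let $\mathcal T$ be the topos of continuous $G$-sets.

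An open normal subgroup of $G$ contains the product of all but finitely many copies of $G_0$. By conjugation, it contains $G_0^{\mathbb N}$. It also contains a transposition, hence all finitary permutations, hence $S_\infty$ because it is closed. So it equals $G$. The bundles in 1 are given by characters with open kernel, which proves 1.

The stabilizer in $G$ of the first index is an open subgroup $G_0\times G'$. Put $Y=G/(K\times G')$, and let $X\to Y$ with $X\ne0$. The algebra $A(X)$ is the commutant of $G$ on the ordinary Hilbert space $\ell^2(X)$. The composite $X\to G/(G_0\times G')=\mathbb N$ cuts $X$ into blocks, the first of which we call $X_1$. Compression to the blocks is a faithful normal conditional expectation from $A(X)$ onto a subalgebra $N$. This subalgebra is isomorphic to the commutant of $G_0\times G'$ on $\ell^2(X_1)$.

Each orbit of $X_1$ has the form $(G_0\times G')/V$, with $V$ open in $K\times G'$. Put $K_1=V\cap K$ and $V'=V\cap G'$. Then $V/V'$ embeds in $K$, and $K_1$ has finite index in $K$. So $K_1\times V'$ has finite index in $V$. The $\ell^2$ space of the orbit therefore embeds equivariantly in
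$$\ell^2(G_0/K_1)\otimes\ell^2(G'/V')\subset L^2(G_0)\otimes\ell^2(G'/V').$$
Summing over the orbits, we see that $N$ is a corner of $L(G_0)'\,\bar\otimes\,Q$ for some von Neumann algebra $Q$.

We now use two classical facts [Ta1, §V.2]. A tensor product with an algebra of type III is of type III. An algebra with a faithful normal conditional expectation onto a subalgebra of type III is of type III. The first shows that $N$ is of type III, and the second then proves 2.

Finally, any generating family contains a non-zero $X$ mapping to $Y$. If line bundles implemented its time evolution, then by 1 every $\sigma_t^\varphi$ would be inner. The same would hold on the corner $A(X')$ defined by an orbit $X'\subset X$, whose projection is fixed by $\sigma^\varphi$. As $X'$ is countable, $A(X')$ has separable predual. A von Neumann algebra with separable predual whose modular automorphisms are all inner is semifinite ([K] and [Ta2, VIII.3.14]). This contradicts 2. $\square$

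**7.2.** Henry observed that his bundle does not describe the time evolution of all Hilbert spaces [H1, 7.4]. No change of base can repair this.

**Proposition.** *There are a discrete group $\Gamma$ and a Hilbert space $H$ in the topos of $\Gamma$-sets with the following property. Let $H=\bigoplus_{c\in C}H_c$ be any internal orthogonal decomposition, indexed by an object $C$ and preserved by $\operatorname{End}(H)$. Then no family of line bundles on $C$ implements the time evolution of $\operatorname{End}(H)$ by twisting.*

**Proof.** Let $M$ be a factor of type III on a separable Hilbert space $H$. Let $\Gamma$ be the unitary group of $M'$, made discrete, so that $\operatorname{End}(H)=M$. Note that $\Gamma$ is generated by the elements $\gamma$ with $\|\gamma-1\|<1/2$.

The projections $p_c$ onto the $H_c$ lie in $M'$ and are permuted by $\Gamma$. Distinct orthogonal projections are at distance $1$, so the generators fix each $p_c$. As $M'$ is a factor, only one $p_c$ is non-zero. A twist is therefore the tensor product with a character $\omega$ of $\Gamma$.

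If this twist implements $\sigma_t$, then $\sigma_t(a)=u^*au$ for a unitary $u$ such that $u\gamma u^*=\omega(\gamma)\gamma$ for all $\gamma\in\Gamma$. The spectrum of a generator lies in an arc shorter than a half circle, so no non-trivial rotation preserves it. Hence $\omega=1$ and $u\in M$. Thus every $\sigma_t$ would be inner, which is impossible as in 7.1. $\square$
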